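\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{conjecture}[theorem]{Conjecture}
\theoremstyle{definition}
\newtheorem{problem}[theorem]{Problem}

\newcommand{\qbin}[2]{\genfrac{[}{]}{0pt}{}{#1}{#2}_q}
\newcommand{\sg}[1]{\langle #1\rangle}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\MM}{\mathcal{M}}

\begin{document}

\title[A positivity conjecture of Guo and Krattenthaler]{Standard monomials and a positivity conjecture\\ of Guo and Krattenthaler}
\author{Claude}
\date{Autonomous unpublished manuscript}

\subjclass[2020]{05A10, 05A17, 05A30, 11B65, 13D40}
\keywords{$q$-binomial coefficient, positivity, numerical semigroup, complete intersection, standard monomial}

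\begin{abstract}
Conjecture 7.4 of Guo and Krattenthaler asserts that, when $5\mid m$, the polynomial
\[
P^{(m)}(q)=\frac{(1-q)^2}{(1-q^{2m-1})(1-q^{3m-1})}\qbin{6m}{m}
\]
has just two negative coefficients, namely $-1$ at $q^1$ and at $q^{5m^2-5m+3}$. Mirzavaziri and Yaqubi established this sign pattern for all $m\ge10^{30}$ with $m\not\equiv2,3\pmod5$ by a two-variable saddle-point analysis. We give a short algebraic proof, which works as soon as $m\ge240$. We split $P^{(m)}$ into an explicit factor and a factor that counts a set of monomials closed under division, and we cancel the negative terms by an injection. Together with the computation of Mirzavaziri and Yaqubi for $m\le300$, this settles the conjecture.
\end{abstract}

\maketitle

\section{Introduction}

For integers $0\le k\le N$, the Gaussian polynomial is
\[
\qbin Nk=\prod_{i=1}^k\frac{1-q^{N-k+i}}{1-q^i}.
\]
Guo and Krattenthaler \cite{GK} found several families of Gaussian polynomials that are divisible by suitable $q$-integers $[c]_q=(1-q^c)/(1-q)$. For the quotients by one $q$-integer, they deduced non-negativity of the coefficients from unimodality, using an argument of Andrews \cite[Lemma 5.1]{GK}. They also showed that $\qbin{30n}{5n}$ is divisible by the product $[10n-1]_q[15n-1]_q$. This quotient does have negative coefficients, and they proposed the following description of them.

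\begin{conjecture}[{\cite[Conjecture 7.4]{GK}}]\label{conj:GK}
Let $n\ge1$. In the polynomial
\[
\frac{(1-q)^2}{(1-q^{10n-1})(1-q^{15n-1})}\qbin{30n}{5n},
\]
the coefficients of $q^1$ and $q^{125n^2-25n+3}$ equal $-1$, and no other coefficient is negative.
\end{conjecture}

Mirzavaziri and Yaqubi \cite{MY} studied this polynomial as the case $m=5n$ of the family
\[
P^{(m)}(q)=\frac{(1-q)^2}{(1-q^{2m-1})(1-q^{3m-1})}\qbin{6m}{m},\qquad m\not\equiv2,3\pmod5.
\]
Their main result \cite[Theorem 5.1]{MY} is that, for $m\ge10^{30}$, the only negative coefficients of $P^{(m)}$ are $-1$ at $q^1$ and at $q^{5m^2-5m+3}$. Their proof, the only one we know of, treats the outer coefficients by a partition injection. It treats the others by a saddle-point analysis of a double integral, with major and minor arc estimates in two regimes.

We prove the same statement for all $m\ge240$ (Theorem~\ref{thm:main}), with no integrals or asymptotics and without using any result of \cite{MY}. In Section~\ref{sec:factor} we write $P^{(m)}=AB$, where $B$ is a product of three geometric sums. In Section~\ref{sec:A} we show that $A$ counts a set of monomials closed under division. In Section~\ref{sec:B} we bound the coefficients of $B$ from below. In Section~\ref{sec:main} we cancel the negative terms of $AB$ by removing variables from the monomials. The outside ingredients are textbook commutative algebra and a classical sharpening of Bertrand's postulate.

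The treatment of $A$ builds on recent work on positivity of such quotients. The semigroup criterion in Lemma~\ref{lem:ci} was applied to these questions by Gatzweiler, Levic\'an-Santib\'a\~nez and Yoshida \cite{GLY}, who extended work of Iano-Fletcher and of Pizzato, Sano and Tasin; see also Bender and Spaenlehauer \cite{BS}. Yang and Zhong \cite{YZ} verified the criterion for polynomial quotients of two Gaussian polynomials with the same upper index. From them we take the use of sumsets modulo the largest generator and the passage to standard monomials. Their theorem requires the exponents in the denominator to form an interval, so it does not cover $A$. Cancelling a term $-q$ by deleting a part of a partition is a device used in \cite[Theorem 3.3]{MY}, and it belongs to the theory of monotone sets of parts of Friedman, Joichi and Stanton \cite{FJS}. What we add is the factorization, the semigroup count for $A$, and the observation that deletion still works for standard monomials, and hence in every degree.

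We denote the coefficient of $q^t$ in a series $f$ by $[q^t]f$. Inequalities between series are meant coefficientwise, and coefficients with negative index are zero.

\section{A factorization of the quotient}\label{sec:factor}

Fix $m\ge240$ with $m\not\equiv2,3\pmod5$, and put
\[
a=2m-1,\qquad b=3m-1,\qquad J=\{5m+1,\dots,6m\}.
\]
The numbers $3a=6m-3$ and $2b=6m-2$ are consecutive, hence coprime. For a finite set $S$ of integers, let $\nu_g(S)$ be the number of multiples of $g$ in $S$.

\begin{lemma}\label{lem:multiples}
For every $g\ge1$ we have $\nu_g(J)\ge\lfloor m/g\rfloor$. The inequality is strict in each of the following cases:
\begin{enumerate}
\item[(i)] $g>15$ and $g$ divides $3a$ or $2b$;
\item[(ii)] $g\ge2$ and $g$ divides $a$ or $b$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $i$ be the remainder of $m$ modulo $g$. The smallest $m-i$ elements of $J$ include exactly $\lfloor m/g\rfloor$ multiples of $g$, which gives the inequality. Suppose that equality holds, so that $g\nmid 6m-j$ for $0\le j<i$.

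If $g\mid 6m-j$ with $j\in\{2,3\}$, then $i\le j$ and $g\mid 6i-j$. Since $0<|6i-j|\le15$, case (i) cannot occur. In case (ii) we get $g\mid 2i-1$ with $i\le3$, or $g\mid 3i-1$ with $i\le2$. Thus $(g,i)$ is one of $(5,3)$, $(5,2)$, $(3,2)$, $(2,1)$. The first two pairs are excluded by the assumption on $m$. The last two are excluded because $g\mid 6m$ and $i\ge1$.
\end{proof}

By a theorem of Breusch \cite{Br}, the interval $[N,9N/8]$ contains a prime for every integer $N\ge48$. Taking $N=\lfloor5m/\ell\rfloor+1$ for $\ell=6,3,5$, we obtain primes $p,r,s$ with
\begin{equation}\label{eq:primes}
5m<6p,\ 3r,\ 5s\le\tfrac98(5m+6)<\tfrac{23}4m.
\end{equation}
In particular, $200<p<m$, while $2p$, $r$ and $s$ exceed $m$. Let
\[
X=\{a,\ b,\ 2p,\ 3r,\ 5s\},\qquad W=\bigl(\{1,\dots,m\}\setminus\{1,2,3,5,p\}\bigr)\cup X.
\]
The five elements of $X$ are distinct and exceed $m$, so $|W|=|J|=m$. Define
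\begin{equation}\label{eq:AB}
A(q)=\frac{\prod_{d\in J}(1-q^d)}{\prod_{w\in W}(1-q^w)},\qquad
B(q)=\frac{1+q^p}{1+q}\cdot\frac{1-q^{3r}}{1-q^3}\cdot\frac{1-q^{5s}}{1-q^5}.
\end{equation}
Comparing factors, we see that
\[
P^{(m)}(q)=A(q)B(q).
\]
Since $p$ is odd, $B$ is a reciprocal polynomial of degree $\delta=p+3r+5s-9$.

We shall also need the inequality
\begin{equation}\label{eq:div}
\nu_g(W)\le\nu_g(J)\qquad(1\le g\le m).
\end{equation}
For $g=1$ it is an equality. For $2\le g\le m$, the sets $\{1,2,3,5,p\}$ and $\{2p,3r,5s\}$ contain equally many multiples of $g$. Hence $\nu_g(W)=\lfloor m/g\rfloor+\nu_g(\{a,b\})$, and \eqref{eq:div} follows from Lemma~\ref{lem:multiples}, because $a$ and $b$ are coprime.

\section{The first factor and standard monomials}\label{sec:A}

Give the variable $x_w$ degree $w$, for $w\in W$. For $I\subseteq W$, let $\sg I$ be the set of linear combinations of elements of $I$ with non-negative integer coefficients.

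\begin{proposition}\label{prop:count}
Every non-empty $I\subseteq W$ satisfies $|J\cap\sg I|\ge|I|$.
\end{proposition}

\begin{proof}
To $c=a,b,2p,3r,5s$ we attach its multiple $c^*=3a,2b,6p,3r,5s$, respectively. By \eqref{eq:primes}, these are five distinct elements of $J$. This settles the case $I\subseteq X$. Otherwise put
\[
I_0=I\setminus X,\qquad k=|I_0|,\qquad u=\max I_0,\qquad g=\gcd I_0,
\]
so that $g\le u\le m$. Since $|I|\le k+5$, we may assume that
\begin{equation}\label{eq:few}
|J\cap\sg I|\le k+4.
\end{equation}
An element of $\sg I$ that is at most $6m$ can be \emph{lifted} into $J\cap\sg I$ by adding copies of $u$.

For $j\ge1$, let $S_j\subseteq\Z/u\Z$ consist of the residues of the sums of $j$ elements of $I_0$, with repetitions allowed. Then $|S_1|=k$ and $0\in S_1$, so $S_j\subseteq S_j+S_1=S_{j+1}$. Lifting and \eqref{eq:few} give $|S_6|\le k+4$. Hence $S_j=S_{j+1}$ for some $j\le5$. This $S_j$ is the subgroup generated by $I_0$, that is, by $g$. Each of its residues is represented by an element of $\sg I$ that is at most $5m$. Therefore \emph{every multiple of $g$ in $J$ lies in $\sg I$}.

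\emph{Case 1: no $c\in I\cap X$ satisfies both $g\nmid c$ and $g\mid c^*$.} By \eqref{eq:div}, the set $J\cap\sg I$ contains at least $\nu_g(I)$ multiples of $g$. Each $c\in I$ with $g\nmid c$ lies in $X$ and supplies a further element $c^*$, which is not a multiple of $g$. This gives at least $|I|$ elements.

\emph{Case 2: some $c\in I\cap X$ satisfies $g\nmid c$ and $g\mid c^*$.} Then $c\ne c^*$, so $c\in\{a,b,2p\}$ and $c<3m$. The $k$ numbers $c+w$ with $w\in I_0$ are distinct modulo $u$, and they lift to $k$ elements of $J\cap\sg I$ that are not multiples of $g$. Thus $\nu_g(J)\le4$ by \eqref{eq:few}, and so $g>m/5>15$. Also $g\ne p$, because $I_0$ contains no multiple of $p$. It follows that $g$ divides none of $6p,3r,5s$, and so it divides exactly one of $3a,2b$, namely $c^*$. Lemma~\ref{lem:multiples}(i) now gives
\[
\nu_g(J)\ge\lfloor m/g\rfloor+1\ge k+1.
\]
The other $|I|-k-1$ members of $I\cap X$ supply their starred multiples, which are not divisible by $g$. Again we have at least $|I|$ elements.
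\end{proof}

The next lemma is the criterion of \cite[Proposition 3.3]{GLY} applied to our sets. We include the dimension count, as in \cite[Appendix A]{YZ}.

\begin{lemma}[standard monomials]\label{lem:ci}
There is a finite set $\MM$ of monomials in the $x_w$ that is closed under taking divisors, contains every monomial of degree at most $5m$, and satisfies
\[
A(q)=\sum_{\mu\in\MM}q^{\deg\mu}.
\]
\end{lemma}

\begin{proof}
Let $R=\CC[x_w:w\in W]$, and let $V$ be the vector space of tuples $(f_d)_{d\in J}$ with $f_d\in R$ homogeneous of degree $d$. Fix a non-empty $I\subseteq W$. At a point $x$ with support $I$, the equations $f_d(x)=0$ impose one linear condition on $V$ for each $d\in J\cap\sg I$. These conditions are independent, and there are at least $|I|$ of them by Proposition~\ref{prop:count}. By homogeneity we may scale one chosen non-zero coordinate of $x$ to $1$, after which $x$ ranges over a variety of dimension $|I|-1$. So the tuples having a common zero with support $I$ lie in a proper subvariety of $V$.

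Choose a tuple outside these finitely many subvarieties. Its only common zero is the origin, and $|J|=|W|$. Thus it is a homogeneous system of parameters of the polynomial ring $R$, and hence a regular sequence. Consequently $R/(f_d:d\in J)$ is finite-dimensional with Hilbert series $A(q)$ \cite[Corollary 3.3]{St}. Fix a monomial order, and let $\MM$ be the set of monomials outside the initial ideal of $(f_d:d\in J)$. It is a basis of the quotient \cite[Chapter 5, \S3]{CLO}, and it is closed under taking divisors. It contains all monomials of degree at most $5m$, because every $f_d$ has larger degree.
\end{proof}

\section{The second factor and partitions into parts $2$, $3$ and $5$}\label{sec:B}

The coefficients of $B$ are governed by the first differences of the number of partitions into parts $2$, $3$ and $5$:
\[
E(q)=\sum_{t\ge0}e_tq^t=\frac{1-q}{(1-q^2)(1-q^3)(1-q^5)}=\frac{1-q+q^2}{(1-q^5)(1-q^6)}.
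\]
The last expression shows that, for $t\ge0$, the difference $e_t-e_{t-5}$ equals $1,-1,1,0,0,0$ according as $t\equiv0,1,\dots,5\pmod6$. Adding six of these relations gives $e_{t+30}=e_t+1$ for $t\ge0$. The first thirty values are
\[
\begin{array}{l|rrrrrrrrrr}
e_0,\dots,e_9&1&-1&1&0&0&1&0&0&1&0\\
e_{10},\dots,e_{19}&1&0&1&0&1&1&0&1&1&0\\
e_{20},\dots,e_{29}&2&0&1&1&1&1&1&1&1&1
\end{array}
\]
Hence $|e_t-t/30|\le2$ for $t\ge0$. Moreover $e_t\ge0$ for $t\ge2$, and therefore $e_t\ge2$ for $t\ge62$ and $e_t\ge3$ for $t\ge92$. Finally, for $t\ge0$ we have $e_t=0$ exactly when $t-1\in\{2,3,5\}\cup Z$, where
\[
Z=\{6,8,10,12,15,18,20,30\}\subseteq W.
\]

We single out the terms of $B$ that will take part in the cancellation. Put
\[
T(q)=1-q+\sum_{w\in W\setminus Z}q^{w+1}+\sum_{w\in Z}q^{11w+1},\qquad \widetilde T(q)=q^{\delta}\,T(1/q).
\]

\begin{lemma}\label{lem:B}
We have $B\ge T+\widetilde T$.
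\end{lemma}

\begin{proof}
By \eqref{eq:primes},
\[
\delta-2\deg T=p-|3r-5s|-11>\tfrac56m-\tfrac34m-11>0,
\]
so $\widetilde T$ has no term of degree at most $\delta/2$. Both $B$ and $T+\widetilde T$ are symmetric about $\delta/2$. It therefore suffices to show that $[q^t]B\ge[q^t]T$ for $0\le t\le\delta/2$. In this range $t<13m/2$.

Since $B=(1+q^p)(1-q^{3r})(1-q^{5s})E$ and $t<3r+5s$, we have
\[
[q^t]B=\gamma_t+\gamma_{t-p},\qquad\text{where}\quad\gamma_t=e_t-e_{t-3r}-e_{t-5s}.
\]
If $t\le5m$, then $\gamma_t=e_t$. If $5m<t<13m/2$, then
\[
\gamma_t\ge\Bigl(\frac m6-2\Bigr)-2\Bigl(\frac m{20}+2\Bigr)=\frac m{15}-6\ge10.
\]
Thus $\gamma_{t-p}$ is negative only for $t=p+1$, where it equals $-1$ and $\gamma_t\ge3$. For $62\le t\le\delta/2$ we conclude that $[q^t]B\ge2\ge[q^t]T$.

For $t\le61$ we have $[q^t]B=e_t$, and the last sum in $T$ does not contribute. The inequality then holds because $e_0=1$, $e_1=-1$, $e_t\ge0$ for $t\ge2$, and $e_{w+1}\ge1$ for $w\in W\setminus Z$.
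\end{proof}

\section{The sign pattern for $m\ge240$}\label{sec:main}

\begin{theorem}\label{thm:main}
Let $m\ge240$ with $m\not\equiv2,3\pmod5$. Then $P^{(m)}$ is a polynomial of degree $D=5m^2-5m+4$. Its coefficients at $q^1$ and $q^{D-1}$ equal $-1$, and all its other coefficients are non-negative. In particular, Conjecture~\ref{conj:GK} is true for $n\ge48$.
\end{theorem}

The one remaining ingredient is the following.

\begin{lemma}[cancellation]\label{lem:cancel}
We have $AT+q\ge0$.
\end{lemma}

\begin{proof}
Let $\alpha_t=[q^t]A$ be the number of monomials of degree $t$ in $\MM$. Since $\min W=4$, we have $AT\equiv1-q\pmod{q^2}$. For $t\ge1$, non-negativity of $[q^{t+1}]AT$ means that
\begin{equation}\label{eq:inj}
\alpha_t\le\sum_{w\in W\setminus Z}\alpha_{t-w}+\sum_{w\in Z}\alpha_{t-11w}+\alpha_{t+1}.
\end{equation}
Consider the monomials of degree $t$ in $\MM$. As $\MM$ is closed under taking divisors, at most $\alpha_{t-w}$ of them are divisible by $x_w$, and at most $\alpha_{t-11w}$ are divisible by $x_w^{11}$. So the two sums in \eqref{eq:inj} account for all of them, except those that involve only variables $x_w$ with $w\in Z$, each with exponent at most $10$.

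Such a monomial is not $1$, and its degree is at most $10\sum_{w\in Z}w=1190<5m$. Replace one factor $x_w$ of largest index by $x_{w+1}$, noting that $w+1\in W\setminus Z$. The result has degree $t+1\le5m$, so it lies in $\MM$. This map is injective, because $x_{w+1}$ is the only variable in the result whose index is not in $Z$. Hence there are at most $\alpha_{t+1}$ such monomials, and \eqref{eq:inj} follows.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
By Lemma~\ref{lem:ci}, $A$ is a polynomial with $A\ge0$, and by \eqref{eq:AB} it is reciprocal. So $P^{(m)}=AB$ is a reciprocal polynomial, of degree $5m^2+2-a-b=D$, and $\deg A+\delta=D$. Applying $f(q)\mapsto q^Df(1/q)$ to Lemma~\ref{lem:cancel} gives $A\widetilde T+q^{D-1}\ge0$. By Lemma~\ref{lem:B},
\[
P^{(m)}=AB\ge AT+A\widetilde T\ge-q-q^{D-1}.
\]
Finally, $AB\equiv1-q\pmod{q^2}$, so the coefficient of $q^1$ is $-1$. By reciprocity, so is that of $q^{D-1}$.
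\end{proof}

\section{Concluding remarks}

Mirzavaziri and Yaqubi verified the sign pattern by exact computer calculation for all $m\le300$ with $m\not\equiv2,3\pmod5$ and $m\notin\{1,4,6\}$ \cite[Theorem 4.3]{MY}. We have not repeated that calculation, and Theorem~\ref{thm:main} does not depend on it. Since the two ranges overlap, the two results together close the gap described in \cite[Problem 7.1]{MY} and prove \cite[Conjecture 4.4]{MY}.

\begin{corollary}\label{cor:all}
The conclusion of Theorem~\ref{thm:main} on $P^{(m)}$ holds for $m=5$ and for every $m\ge9$ with $m\not\equiv2,3\pmod5$. In particular, Conjecture~\ref{conj:GK} is true for every $n\ge1$.
\end{corollary}

The pattern fails for $m=4$ and $m=6$ \cite[Theorem 4.3]{MY}, so some small cases must be set aside in any proof. Our bound $240$ was chosen to meet the condition $5m>1190$ in Lemma~\ref{lem:cancel}.

\begin{problem}
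Prove Corollary~\ref{cor:all} for $9\le m<240$ without a computer.
\end{problem}

\end{document}
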